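\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\supp}{\operatorname{supp}}

\title{Convex sets with nonconvex free boundaries for sublinear elliptic equations with a sharp change of sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1\le p<2$, the ground state of
\[
-\Delta u=(\chi_\Omega-\chi_{\R^N\setminus\Omega})|u|^{p-2}u\quad\text{in }\R^N
\]
has compact support. We show that this support does not inherit the convexity of $\Omega$: for every $p$ close to $2$ and every $N\ge12$ there is a smooth uniformly convex $\Omega$ whose ground state has nonconvex support. This cannot happen for $p=1$. We also prove that convexity of the level sets fails for every $p\in[1,2)$ and every $N\ge3$. Finally, we solve the inner-set problem of Clapp, Salda\~na and Schiera for Lipschitz sets: it has a solution if and only if the boundary is real analytic.

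\medskip
\noindent\textbf{Mathematics Subject Classification:} 35J61, 35R35 (primary); 35B40, 35N25, 52A20 (secondary).

\medskip
\noindent\textbf{Keywords:} sublinear indefinite problems, dead core solutions, convexity of free boundaries, quasiconcavity, overdetermined problems.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge3$, be open and bounded, and set $Q_\Omega:=2\chi_\Omega-1$. We consider the problem
\begin{equation}\label{P}
-\Delta u=Q_\Omega f_p(u),\qquad u\in D^{1,2}(\R^N)\cap L^p(\R^N),
\end{equation}
where $f_p(t):=|t|^{p-2}t$ for $p\in(1,2)$ and $f_1(t):=\operatorname{sign}(t)$.

Sublinear equations with an indefinite weight describe a population that thrives in one region and declines outside it; see \cite{Sp,Sch,BPT}. Clapp, Salda\~na and Schiera \cite{CSS} proved that \eqref{P} has a unique nonnegative ground state $w_\Omega$ and that
\[
K(\Omega):=\supp(w_\Omega)
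\]
is compact. They asked how the shape of $K(\Omega)$ is determined by $p$ and $\Omega$, and obtained two results in this direction. For $p\in(1,2)$, the support is starshaped whenever $\Omega$ is. For fixed $\Omega$ and $p\to2^-$, the free boundary lies in a spherical shell of bounded width and diverging radius.

The next basic question is whether $K(\Omega)$ is convex when $\Omega$ is. There are good reasons to expect this, since \eqref{P} couples two problems that both preserve convexity. In a convex set $\Omega$, the positive solution of $-\Delta u=u^{p-1}$ with zero boundary values has concave power $u^{(2-p)/2}$ \cite{Ken,Kaw}. Outside $\Omega$, the solution of $\Delta u=f_p(u)$ with constant boundary values has convex level sets and a convex free boundary; see \cite{CS,Kaw,GK,ES}. Our main result is that the answer is nevertheless negative, and that convexity is lost in the very regime where the support is almost a ball.

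\begin{theorem}\label{thm:main}
There is $p_*\in(1,2)$ such that, for every $p\in(p_*,2)$ and every $N\ge12$, there exists a smooth, bounded, uniformly convex open set $\Omega\subset\R^N$ for which $K(\Omega)$ is not convex.
\end{theorem}

The proof has three parts. First, we show that convexity of all supports in dimension $N\ge12$ would force the support function of $K(\Omega\cap\{x_1<s\})$ to be concave in $s$, for every convex $\Omega\subset\R^{11}$. This is in the spirit of Brunn's theorem on parallel sections. Second, for $p$ close to $2$ we express the displacement of the free boundary through the Laplace transform of $\chi_\Omega w_\Omega$, with an error that is a power of $2-p$. Third, we construct a convex set for which the required concavity fails.

The idea behind this set is as follows. As $s$ grows, its sections shrink in three directions and expand in six. At $s=0$ they become too thin to trap the solution, which then spreads like a heat kernel in nine dimensions and loses a factor $s^{-9/2}$. A further factor $s^{-1}$ is lost because the sections move away from resonance. Their volume, however, grows like $s^6$. Hence distant sections push the free boundary more than nearby ones, which is incompatible with concavity.

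The level sets of the ground state lose convexity much more easily than its support.

\begin{theorem}\label{thm:levels}
For every $p\in[1,2)$ and every $N\ge3$ there are a smooth, bounded, uniformly convex open set $\Omega\subset\R^N$ and $c>0$ such that $\{w_\Omega>c\}$ is not convex.
\end{theorem}

The closest counterexamples we know are those of Hamel, Nadirashvili and Sire \cite{HNS}. They concern level sets for Dirichlet problems in convex domains and convex rings, and do not involve a free boundary.

Some restriction on $p$ is necessary in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:p1}
If $p=1$ and $\Omega$ is convex, then $K(\Omega)$ is convex.
\end{proposition}

This is a short consequence of two known theorems on the porous medium equation \cite{DHL,BBH}, and we include it for contrast. A related statement for smooth Hele-Shaw flows appears in \cite{He}.

For $p=1$ one may also ask which sets occur as positivity sets. This is the \emph{inner-set problem}, left open in \cite[Section 6]{CSS}: given a bounded open set $U$, find an open set $D\subset\subset U$ such that
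\begin{equation}\label{odp}
-\Delta v=Q_D\ \text{ in }U,\qquad v>0\ \text{ in }U,\qquad v=\partial_\nu v=0\ \text{ on }\partial U
\end{equation}
has a solution.

\begin{theorem}\label{thm:inner}
Let $U\subset\R^N$ be a bounded open Lipschitz set. The inner-set problem for $U$ has a solution if and only if $\partial U$ is real analytic.
\end{theorem}

We do not claim that the dimension $12$ is optimal, and we do not compute $p_*$. The following cases are not settled here.

\smallskip
\textbf{Open Questions:}
\begin{enumerate}
\item Is $K(\Omega)$ convex for all convex $\Omega$ and all $p\in(1,2)$ in low dimensions, for instance if $N=3$?
\item Is there a $p>1$ for which convexity is preserved in all dimensions?
\end{enumerate}

Section~\ref{sec:vs} collects the basic properties of ground states. Section~\ref{sec:long} treats elongated domains, and Section~\ref{sec:asy} describes the free boundary as $p\to2^-$. The main construction is in Section~\ref{sec:body}. The results on convexity are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:inner} in Section~\ref{sec:over}.

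\section{The variational setting}\label{sec:vs}

We work in $\R^n$, $n\ge2$, with $p\in[1,2)$, and write
\[
q:=p-1,\qquad \alpha:=\frac{2}{2-p},\qquad\text{so that}\quad \alpha q=\alpha-2 .
\]
Let $X^p:=\{u\in L^p(\R^n):\nabla u\in L^2\}$ and $\|u\|:=|\nabla u|_2$, where $|\cdot|_r$ is the $L^r$ norm. For a bounded open set $\Omega$ define
\[
I_\Omega(u):=\frac12\|u\|^2-\frac1p\int_{\R^n}Q_\Omega|u|^p,\qquad \mu(\Omega):=\inf_{X^p}I_\Omega\le0 .
\]
Comparing $u$ on $B_R$ with $u$ on eight disjoint translates of $B_R$ gives $\int_{B_R}|u|^p\le\frac14|u|_p^p+C_R\|u\|^p$. Therefore
\begin{equation}\label{coer}
I_\Omega(u)\ge\tfrac14\|u\|^2+\tfrac14|u|_p^p-C_R\qquad\text{if }\Omega\subset B_R .
\end{equation}

\begin{lemma}\label{lem:basic}
$I_\Omega$ has a unique nonnegative minimizer $w_\Omega$, and every nonnegative minimizing sequence converges to it in $L^p$. Moreover:
\begin{itemize}
\item[$(i)$] $w_\Omega$ has compact support, belongs to $W^{2,r}(\R^n)$ for all $r<\infty$, is positive in $\Omega$, and solves $-\Delta w_\Omega=Q_\Omega f_p(w_\Omega)$. In particular, $\|w_\Omega\|^2=\int Q_\Omega w_\Omega^p$ and $\mu(\Omega)=-\frac{2-p}{2p}\|w_\Omega\|^2$.
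\item[$(ii)$] $w_{b+\lambda\Omega}(b+\lambda x)=\lambda^\alpha w_\Omega(x)$ for $b\in\R^n$ and $\lambda>0$.
\item[$(iii)$] If $\Omega\subset\Omega'$, then $w_\Omega\le w_{\Omega'}$.
\item[$(iv)$] Let $O$ be an open set disjoint from $\Omega$, and let $h\ge0$ be continuous on $\overline O$ with $\Delta h\le f_p(h)$ in $O$. If $w_\Omega\le h$ on $\partial O$, then $w_\Omega\le h$ in $O$.
\end{itemize}
\end{lemma}

\begin{proof}
Existence and $(i)$ are proved in \cite[Sections 2 and 3]{CSS}. Those arguments do not use the smoothness of $\Omega$, and they use $n\ge3$ only for coercivity, which \eqref{coer} provides.

For uniqueness we use the standard hidden convexity argument. If $u,v\ge0$ are minimizers and $z:=(\frac12u^p+\frac12v^p)^{1/p}$, the triangle and H\"older inequalities give
\[
|\nabla z|\le\big(\tfrac12|\nabla u|^p+\tfrac12|\nabla v|^p\big)^{1/p}\le\big(\tfrac12|\nabla u|^2+\tfrac12|\nabla v|^2\big)^{1/2}.
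\]
By minimality equality holds a.e., which forces $\nabla u=\nabla v$. Thus a nonnegative minimizing sequence converges to $w_\Omega$ in $L^p_{loc}$. Convergence of the energies gives convergence of the $L^p$ norms, and hence convergence in $L^p$.

Statement $(ii)$ follows by scaling. For $(iii)$, set $u:=w_\Omega$ and $v:=w_{\Omega'}$. Then $I_\Omega(\min\{u,v\})+I_{\Omega'}(\max\{u,v\})\le I_\Omega(u)+I_{\Omega'}(v)$, so $\min\{u,v\}=u$. For $(iv)$, the function $w_\Omega-h$ is subharmonic in the bounded open set $O\cap\{w_\Omega>h\}$ and vanishes on its boundary, so this set is empty.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\Omega_j,\Omega$ be nonempty bounded convex open sets with $\Omega_j\to\Omega$ in the Hausdorff distance. Then $w_{\Omega_j}\to w_\Omega$ uniformly and $K(\Omega_j)\to K(\Omega)$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
Assume that $0\in\Omega$. Then $\lambda_j^{-1}\Omega\subset\Omega_j\subset\lambda_j\Omega$ for large $j$, with $\lambda_j\to1$. Apply Lemma~\ref{lem:basic}$(ii)$ and $(iii)$.
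\end{proof}

\section{Ground states in elongated domains}\label{sec:long}

Let $\Sigma\subset\R^n\times\R^k$ be bounded, open and convex, and let $P$ be its projection onto $\R^k$. Set
\[
\Sigma_\zeta:=\{x:(x,\zeta)\in\Sigma\},\qquad \Sigma^\eps:=\{(x,\zeta):(x,\eps\zeta)\in\Sigma\},\qquad v(x,\zeta):=w_{\Sigma_\zeta}(x).
\]
By Lemma~\ref{lem:cont}, $v$ is continuous in $\R^n\times P$. It vanishes for $\zeta\notin P$. As usual, a function is called quasiconcave if its superlevel sets are convex.

\begin{proposition}\label{prop:long}
\begin{itemize}
\item[$(i)$] If $w_{\Sigma^\eps}$ is quasiconcave for all $\eps>0$, then $v$ is quasiconcave in $\R^n\times P$.
\item[$(ii)$] If $K(\Sigma^\eps)$ is convex for all $\eps>0$, then $\{(x,\zeta):\zeta\in P,\ x\in K(\Sigma_\zeta)\}$ is convex.
\end{itemize}
\end{proposition}

\begin{proof}
The function $v_\eps(x,\zeta):=w_{\Sigma^\eps}(x,\zeta/\eps)$ minimizes
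\[
J_\eps(u):=\int_{\R^k}I_{\Sigma_\zeta}(u(\cdot,\zeta))\,d\zeta+\frac{\eps^2}{2}\int_{\R^{n+k}}|\nabla_\zeta u|^2 .
\]
The function $v$ is bounded and compactly supported, and $\nabla_xv\in L^2$ by \eqref{coer}. Testing $J_\eps$ with mollifications of $v$ in $\zeta$ gives $\limsup_{\eps\to0}J_\eps(v_\eps)\le\int\mu(\Sigma_\zeta)\,d\zeta$. Hence
\[
0\le E_\eps(\zeta):=I_{\Sigma_\zeta}(v_\eps(\cdot,\zeta))-\mu(\Sigma_\zeta)\to0\quad\text{in }L^1(\R^k).
\]
Along a subsequence, Lemma~\ref{lem:basic} gives $|v_\eps(\cdot,\zeta)-v(\cdot,\zeta)|_p^p\to0$ for a.e. $\zeta$. By \eqref{coer} this quantity is at most $C+CE_\eps(\zeta)$. Therefore $v_\eps\to v$ in $L^p(\R^n\times P)$. Since $v$ is continuous there, $(i)$ follows.

For $(ii)$, it suffices to show that every point $z_0=(x_0,\zeta_0)$ in the convex hull of the open set $\{v>0\}$ satisfies $x_0\in K(\Sigma_{\zeta_0})$. Suppose not. By Lemma~\ref{lem:cont}, $v=0$ in a ball $B=B_{2r}(z_0)\subset\R^n\times P$, and so $B\cap\Sigma=\emptyset$.

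The point $z_0$ is interior to the convex hull of finitely many points of $\{v>0\}$. Each of these is a limit of points of the convex sets $\supp(v_\eps)$. After reducing $r$, we thus have $B\subset\supp(v_\eps)$ for all small $\eps$ in the subsequence.

The ellipsoid $\{(x,\zeta):(x,\eps\zeta)\in B\}$ contains at least $c\eps^{-k}$ disjoint balls of radius $r$, and the integral of $w_{\Sigma^\eps}^p$ over it is $o(\eps^{-k})$. So the integral over one of these balls, $B_r(z_\eps)$, tends to zero. As $w_{\Sigma^\eps}$ is subharmonic there, its supremum over $B_{r/2}(z_\eps)$ tends to zero. For a small fixed $c>0$, the function $h(z):=c(|z-z_\eps|-r/4)_+^\alpha$ satisfies $\Delta h\le f_p(h)$. By Lemma~\ref{lem:basic}$(iv)$, $w_{\Sigma^\eps}=0$ in $B_{r/4}(z_\eps)$ for small $\eps$. This contradicts $B\subset\supp(v_\eps)$.
\end{proof}

\section{Asymptotic behavior of the free boundary as $p\to2^-$}\label{sec:asy}

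In this section and the next, $n=11$ and $p$ is sufficiently close to $2$. All limits refer to $\alpha\to\infty$, and the positive constants $c,C$ do not depend on $p$. We set
\[
\ell:=(\ln\alpha)^4,\qquad L:=\ell^{3/2},\qquad \vr:=\alpha^{1/4}.
\]
Every power of $\ell$ is eventually smaller than every positive power of $\alpha$, while $\e^{-c\sqrt\ell}$ is eventually smaller than every negative power of $\alpha$. We write $a\approx b$ if $a=(1+O(\alpha^{-1/5}))\,b$ uniformly.

Let $G_d$ be the fundamental solution of $-\Delta+1$ in $\R^d$, and let $G:=G_{11}$. Recall that
\begin{equation}\label{Gasy}
G_d(x)=c_d|x|^{-\frac{d-1}{2}}\e^{-|x|}\big(1+O(|x|^{-1})\big)\quad\text{as }|x|\to\infty,
\end{equation}
and that $|x\cdot\nabla\ln G(x)|\le C(1+|x|)$.

A family of open sets $D=D(p)\subset\R^{11}$ is called \emph{admissible} if
\[
D\subset B_{4L},\qquad w_D\le1,\qquad \|w_D\|\ge c .
\]

\begin{lemma}\label{lem:lin}
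Let $D$ be admissible and $w:=w_D$. Then, in $B_{2\vr}$,
\[
w>0,\qquad w^q\approx w\approx G*(2\chi_Dw),\qquad |\nabla w|\le Cw .
\]
Moreover, $w\ge\e^{-CL}$ in $\overline{B_{4L}}$.
\end{lemma}

\begin{proof}
Let $g:=2\chi_Dw^q$. Then $\int g\ge\int_Dw^p\ge\|w\|^2\ge c$. As $w\le w^q$, we have $(-\Delta+1)w\le g$, and so
\begin{equation}\label{upper}
w\le G*g .
\end{equation}
Let $k:=\e^{1/\sqrt\alpha}$. Distinguishing whether or not $w\ge\e^{-\sqrt\alpha}$, we see that $w^q\le k^2w+\e^{-\sqrt\alpha/2}$. Thus $(-\Delta+k^2)w\ge g-\e^{-\sqrt\alpha/2}$, which gives
\[
w\ge k^9G(k\,\cdot)*g-\e^{-\sqrt\alpha/2}.
\]
Now $k^9G(kx)\approx G(x)$ for $|x|\le4\vr$, and $G*g\ge\e^{-4\vr}$ in $B_{3\vr}$. Hence $w\approx G*g$ in $B_{3\vr}$. This gives the lower bound in $\overline{B_{4L}}$, and also $w^{q-1}=w^{-2/\alpha}\approx1$ in $B_{3\vr}$. Finally, $|\Delta w|\le2w$ in $B_{3\vr}$, so Harnack's inequality and interior estimates give the gradient bound.
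\end{proof}

For $\theta\in\R^{11}$ define
\[
H_D(\theta):=\max_{x\in K(D)}x\cdot\theta,\qquad A_D(\theta):=2\int_Dw_D(x)\,\e^{\theta\cdot x}\,dx .
\]

\begin{proposition}\label{prop:H}
If $D_1$ and $D_2$ are admissible and $|\theta|=1$, then
\[
H_{D_2}(\theta)-H_{D_1}(\theta)=\ln\frac{A_{D_2}(\theta)}{A_{D_1}(\theta)}+O(\alpha^{-1/8}).
\]
\end{proposition}

\begin{proof}
Write $w_i,H_i,A_i$ for the objects associated with $D_i$. The function $h(x):=(1-(x\cdot\theta-4L)/\alpha)_+^\alpha$ satisfies $\Delta h\le h^q$. Lemma~\ref{lem:lin} and Lemma~\ref{lem:basic}$(iv)$, applied in $\{x\cdot\theta>4L\}$, give
\begin{equation}\label{Hbound}
2\vr\le H_i(\theta)\le\alpha+4L .
\end{equation}
By Lemma~\ref{lem:lin} and \eqref{Gasy},
\begin{equation}\label{far}
w_i(x)\approx G(x)A_i(x/|x|)\qquad\text{for }\vr/2<|x|<2\vr .
\end{equation}

Let $\phi:=\ln(A_2/A_1)$. The gradient and the Hessian of $\ln A_i$ are the mean and the covariance of a probability measure on $B_{4L}$. Hence $|\phi|+|\nabla\phi|\le CL$ and $|D^2\phi|\le CL^2$ in the closed unit ball. Set
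\[
b:=\nabla\phi(\theta)-L^3\theta,\qquad d:=\phi(\theta)-b\cdot\theta\in(0,2L^3).
\]
For $|\omega|=1$ we have $\frac12|\omega-\theta|^2=-\theta\cdot(\omega-\theta)$, so Taylor's formula gives
\begin{equation}\label{taylor}
\phi(\omega)\le d+b\cdot\omega .
\end{equation}
Let $\lambda>1$ be given by $\lambda^\alpha=\exp(d+\alpha^{-1/8})$, and let $\tilde w:=w_{b+\lambda D_1}$. For $x=\vr\omega$, the point $x':=(x-b)/\lambda$ satisfies
\[
|x'|=\vr-b\cdot\omega+O(L^6/\vr),\qquad x'/|x'|=\omega+O(L^3/\vr).
\]
Therefore, by \eqref{far},
\[
\tilde w(x)=\lambda^\alpha w_1(x')\approx G(x)A_1(\omega)\exp\big(d+b\cdot\omega+\alpha^{-1/8}\big).
\]
By \eqref{far} and \eqref{taylor}, $\tilde w\ge w_2$ on $\partial B_\vr$. Both $D_2$ and $b+\lambda D_1$ lie in $B_\vr$, so Lemma~\ref{lem:basic}$(iv)$ gives $\tilde w\ge w_2$ outside $B_\vr$. Using \eqref{Hbound} we obtain
\[
H_2(\theta)\le b\cdot\theta+\lambda H_1(\theta)\le H_1(\theta)+b\cdot\theta+(\lambda-1)(\alpha+4L)=H_1(\theta)+\phi(\theta)+O(\alpha^{-1/8}).
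\]
Exchanging $D_1$ and $D_2$ gives the opposite inequality.
\end{proof}

\section{A convex set in $\R^{11}$ and its truncations}\label{sec:body}

\subsection{The construction}

Write $x=(s,t,\xi,y)\in\R\times\R\times\R^3\times\R^6$, and set
\[
\sigma:=s/\ell,\qquad \tau:=t/L,\qquad r_*:=\frac{\pi}{2\sqrt2}=1.11\ldots
\]
The operator $-\Delta-2\chi_{B_r}$ in $\R^3$ has a negative eigenvalue if and only if $r>r_*$. For $a>-r_*$ consider the convex set
\[
\Omega:=\big\{\tau>-a,\quad |y|<\ell^{1/4}(\sigma-\tau),\quad |\xi|<r_*-\sigma\big\}.
\]
In $\Omega$ one has $-a<\tau<\sigma<r_*$. As $a$ varies, these sets are homothetic, with center $(\sigma,\tau,\xi,y)=(r_*,r_*,0,0)$ and size proportional to $r_*+a$. By Lemma~\ref{lem:basic}$(ii)$ we may fix $a=a(p)$ so that $w:=w_\Omega$ satisfies
\[
\max w=1 .
\]

\begin{lemma}\label{lem:a}
One has $\frac12<a<3$, and $\Omega$ is admissible.
\end{lemma}

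\begin{proof}
Since $-\Delta w\ge w>0$ in $\Omega$, the first Dirichlet eigenvalue of $\Omega$ is at least $1$. If $a\ge3$, then $\Omega$ contains the product set
\[
\{-2.6<\sigma<-2.4,\ \ -3<\tau<-2.8,\ \ |\xi|<3.5,\ \ |y|<\ell^{1/4}/5\},
\]
whose first eigenvalue tends to $(\pi/3.5)^2<1$. So $a<3$ and $\Omega\subset B_{4L}$.

Let $r:=r_*+a$. Inequality \eqref{upper} only requires $w\le1$, and it gives
\[
1\le\max\,G*(2\chi_{\{|\xi|<r\}})=2\int_{|\xi|<r}\frac{\e^{-|\xi|}}{4\pi|\xi|}\,d\xi=2\big(1-(1+r)\e^{-r}\big).
\]
This forces $r>1.65$, so $a>\frac12$. Finally, $0\le w\le1$ and $|\Delta w|\le1$ give $|\nabla w|\le C$. As $\max w=1$, Sobolev's inequality yields $\|w\|\ge c$.
\end{proof}

Fix $\delta\in(0,\frac1{20})$. From now on $c$, $C$ and the error terms may depend on $\delta$, whereas $c_0,C_0$ denote positive absolute constants. Define
\[
\Omega_0:=\Omega\cap\{\sigma<\delta\},\qquad \Omega_1:=\Omega\cap\{\sigma<3\delta\},\qquad \Omega_2:=\Omega\cap\{\sigma<4\delta\},\qquad\Omega_3:=\Omega,
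\]
and let $w_j:=w_{\Omega_j}$ for $j=1,2,3$, so that $w_1\le w_2\le w_3=w$. The rest of this section is devoted to the following estimate.

\begin{theorem}\label{thm:incr}
There are a unit vector $\theta$ and a number $\gamma>0$, depending only on $\delta$, such that $H_j:=H_{\Omega_j}(\theta)$ satisfy
\[
H_2-H_1\le\big(C_0\delta^{3/2}+o(1)\big)\gamma\ell^{-2},\qquad H_3-H_2\ge\big(c_0-o(1)\big)\gamma\ell^{-2}.
\]
\end{theorem}

\subsection{The thin part of $\Omega$}

Let $R:=r_*-\delta$, so that $\Omega\setminus\Omega_0\subset\{|\xi|<R\}$. Define $\kappa$ by $\kappa R=\frac\pi2-\delta$, and note that $\kappa^2>2$. Let $V:=\kappa^2\chi_{\{|\xi|<R\}}$ and
\[
h(\xi):=\frac{\sin(\kappa|\xi|)}{\kappa|\xi|\cos(\kappa R)}\quad\text{if }|\xi|\le R,\qquad h(\xi):=1+\frac{\kappa^{-1}\tan(\kappa R)-R}{|\xi|}\quad\text{if }|\xi|>R .
\]
Then $-\Delta h=Vh$ in $\R^3$, and
\begin{equation}\label{h}
h=1+\frac1{4\pi|\xi|}*(Vh),\qquad 1\le h\le\frac1{\sin\delta}\le\frac2\delta .
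\end{equation}
Set $T:=\{x\in B_{5L}:|\xi|\le30\}$. This set contains the $20$-neighborhood of $\Omega$.

\begin{lemma}\label{lem:sub}
Let $f,g\ge0$ be bounded, with $g=0$ outside $\Omega$. If $f\le G*(\kappa^2\chi_{\Omega\setminus\Omega_0}f+g)$ in $T$, then $f\le C\,G*g$ in $T$.
\end{lemma}

\begin{proof}
Let $k_r(\xi,\xi')$ be the heat kernel of $-\Delta-V$ in $\R^3$ at time $r$, and let $k^0_r$ be the Gaussian kernel. Then $k_r(\xi,\xi')/(h(\xi)h(\xi'))$ is the heat kernel of the Dirichlet form $\int|\nabla\phi|^2h^2$ on $L^2(h^2d\xi)$. By \eqref{h} this form satisfies the Sobolev inequality of $\R^3$, which implies $k_r\le Cr^{-3/2}$; see \cite[Theorem 2.4.2]{Dav}. Also $k_r\le\e^{\kappa^2r}k_r^0$. Using the first bound for $r\ge1$ and the second for $r\le1$, we get $k_r\le Ck_r^0$ for all $r>0$ and $|\xi|,|\xi'|\le30$.

Multiply by $\e^{-r}$ and by the Gaussian kernel in $(s,t,y)$, and integrate in $r$. This shows that the Green function $\mathcal G$ of $-\Delta+1-V$ in $\R^{11}$ satisfies $\mathcal G(x,z)\le CG(x-z)$ on $T\times T$.

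By Duhamel's formula, $\mathcal G=\sum_{i\ge0}(GV)^iG$ as a series of positive operators. Let $f_1:=\chi_{\Omega\setminus\Omega_0}f$. Iterating the hypothesis gives $f\le\mathcal Gg+(GV)^if_1$ in $T$ for every $i\ge1$. The last term tends to zero, because $\sum_{i\ge1}(GV)^if_1=\mathcal G(Vf_1)$ is finite in $T$.
\end{proof}

As $\kappa^2>2$, Lemmas~\ref{lem:lin} and \ref{lem:sub} give
\begin{equation}\label{core}
w\le C\,G*(\chi_{\Omega_0}w)\quad\text{in }T .
\end{equation}
In particular, $w\le\e^{-c\ell}$ in $\Omega\setminus\Omega_1$. From $\mu(\Omega_j)\le I_{\Omega_j}(w)$ and Lemma~\ref{lem:basic}$(i)$ we obtain
\[
\|w_j\|^2\ge\|w\|^2-2\alpha\int_{\Omega\setminus\Omega_j}w^p\ge c .
\]
Thus $\Omega_1$ and $\Omega_2$ are admissible too. We show next that the truncation hardly changes the ground state in $\Omega_0$, even at points where it is exponentially small.

\begin{lemma}\label{lem:same}
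$w_1\approx w_2\approx w$ in $\Omega_0$.
\end{lemma}

\begin{proof}
Since $0\in\overline{\Omega_1}$, we have $\Omega_1\subset\lambda\Omega_1$ for $\lambda\ge1$. Let $\lambda\ge1$ be the smallest number such that
\[
U:=w_{\lambda\Omega_1}=\lambda^\alpha w_1(\cdot/\lambda)\ge w\quad\text{in }\overline{\Omega_0}.
\]
As $w_1\ge\e^{-CL}$ in $\overline\Omega$, we have $\lambda^\alpha\le\e^{CL}$, so $\lambda\to1$. It suffices to prove that
\begin{equation}\label{lambda}
\lambda-1\le\e^{-c\sqrt\ell}.
\end{equation}
Indeed, this and $|\nabla w_1|\le Cw_1$ give $w_1\le w\le U\approx w_1$ in $\Omega_0$. We may assume that $\lambda>1$. Then $U(x_*)=w(x_*)$ at some $x_*\in\overline{\Omega_0}$. Let $B:=B_{20}(x_*)$.

\smallskip
\underline{Step 1: $w-U$ is at most $\e^{-c\sqrt\ell}w(x_*)$ in $B$.} Let $f:=(w-U)_+$, which vanishes in $\Omega_0$. We have
\[
-\Delta(w-U)\le(2\chi_{\Omega_1}-1)(w^q-U^q)+2\chi_{\Omega\setminus\Omega_1}w^q .
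\]
Where $w>U$ we have $w^q-U^q\ge qf$, because $w\le1$. At such points of $\Omega_1$ we also have $w^q-U^q\le w_1^{q-1}f=(1+o(1))f$. By Kato's inequality,
\[
(-\Delta+q)f\le(2+o(1))\big(\chi_{\Omega\setminus\Omega_0}f+\chi_{\Omega\setminus\Omega_1}w\big).
\]
The fundamental solution of $-\Delta+q$ is $(1+o(1))G$ in $B_{10L}$. Hence Lemma~\ref{lem:sub} and \eqref{core} give, for $x\in B$,
\[
f(x)\le C\int_{\Omega\setminus\Omega_1}\int_{\Omega_0}G(x-z')\,G(z'-z)\,w(z)\,dz\,dz' .
\]
The points $x$ and $z$ lie on one side of the hyperplane $\{\sigma=3\delta\}$, at distance at least $\delta\ell$ from it, and $z'$ lies on the other side. Reflecting $z$ in this hyperplane, and using $|x-z|\le9L$, we find
\[
|x-z'|+|z'-z|\ge\sqrt{|x-z|^2+4\delta^2\ell^2}\ge|x-z|+c\sqrt\ell .
\]
By \eqref{Gasy}, $G(x-z')G(z'-z)\le\e^{-c\sqrt\ell}G(x-z)$. Powers of $L$ are absorbed by the exponential, so Lemma~\ref{lem:lin} yields
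\[
f\le\eps:=\e^{-c\sqrt\ell}w(x_*)\quad\text{in }B .
\]

\underline{Step 2: proof of \eqref{lambda}.} Since $\Omega\cap B\subset\Omega_1$, in $B$ we have
\[
-\Delta(U-w)=Q_\Omega(U^q-w^q)+2\chi_{\lambda\Omega_1\setminus\Omega}U^q .
\]
There $|U^q-w^q|\le2|U-w|$, and $U^q\ge(w-\eps)^q\ge c\,w(x_*)$. By Step 1, $\phi:=U-w+2\eps\ge|U-w|$ in $B$. Thus $\phi\ge0$ and $(-\Delta+2)\phi\ge c\,w(x_*)\chi_{\lambda\Omega_1\setminus\Omega}$ in $B$. Using the Green function of $-\Delta+2$ in $B$, we get
\begin{equation}\label{shell}
2\eps=\phi(x_*)\ge c\,w(x_*)\,\big|B_{10}(x_*)\cap(\lambda\Omega_1\setminus\Omega)\big| .
\end{equation}
The projection $P_1$ of $\Omega_1$ onto the variables $(s,t,y)$ is convex, contains a unit ball, and has diameter at most $8L$. So the part of $P_1$ within distance $1$ of the projection of $x_*$ has measure at least $cL^{-8}$. Over each point of that part, the shell $r_*-\sigma<|\xi|<\lambda r_*-\sigma$ lies in $B_{10}(x_*)\cap(\lambda\Omega_1\setminus\Omega)$. The measure in \eqref{shell} is therefore at least $cL^{-8}(\lambda-1)$, and \eqref{lambda} follows.
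\end{proof}

\subsection{The choice of the direction}

We take
\[
\theta:=\big(\eta,\sqrt{1-\eta^2},0,0\big),\qquad \eta\in(0,1),
\]
and write
\[
m_j(x):=2w_j(x)\e^{\theta\cdot x},\qquad A_j:=A_{\Omega_j}(\theta)=\int_{\Omega_j}m_j,\qquad m:=m_3,\qquad A:=A_3 .
\]

\begin{lemma}\label{lem:dir}
There is $\eta=\eta(\delta)\in(0,1)$ such that $\int_{\Omega\cap\{\tau<-\delta\}}m\le\e^{-cL}A$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $\{|\xi|<r_*+\delta/8\}$. The first Dirichlet eigenvalue of $-\Delta-2\chi$ in the ball $B_M\subset\R\times\R^3\times\R^6$ depends continuously on $M$. It is positive for small $M$ and negative for large $M$. Fix $M$ such that it equals $-2\beta$ with $\beta\in(0,\frac12)$, and let $\varphi>0$ be the eigenfunction. Set $b:=\sqrt{1-\beta}$ and choose $\eta$ with $\sqrt{1-\eta^2}>b$.

Consider the segment
\[
\Lambda:=\{\sigma-\tau=\delta/4,\ \ \xi=0,\ \ y=0,\ \ -aL+2M\le t\le-\delta L/2\}
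\]
and the right cylinder of radius $M$ with axis $\Lambda$. In this cylinder $\tau>-a$, $\sigma-\tau\ge\delta/8$ and $\sigma\le-\delta/8$. Hence $\chi_\Omega\ge\chi$ there, and Lemma~\ref{lem:lin} gives $\Delta w\le(1+\beta-2\chi)w$.

Let $g(r)$ be the integral of $w\varphi$ over the cross section at arclength $r$. Since $w>0$ and $\partial_\nu\varphi\le0$ on $\partial B_M$, Green's formula gives
\[
g''\le\int(1+\beta-2\chi)w\varphi-\int w\Delta\varphi=b^2g .
\]
As $g>0$, on any parameter interval $[r,r+Z]$ with $Z\ge1$ we have $g(r+Z-1)\ge g(r)\sinh(b)/\sinh(bZ)$. Let $x^\sharp$ be the endpoint of $\Lambda$ with $\tau=-\delta/2$. Using $|\nabla w|\le Cw$, we deduce that
\[
w(x^\sharp)\ge c\,\e^{-b|x^\sharp-x'|}w(x')\qquad\text{for all }x'\in\Lambda .
\]
On the other hand, $\theta\cdot(x^\sharp-x')\ge(\sqrt{1-\eta^2}-o(1))|x^\sharp-x'|$, because $\ell/L\to0$.

Every $x\in\Omega$ with $\tau<-\delta$ lies within distance $C\ell$ of a point $x'\in\Lambda$ with $|x^\sharp-x'|\ge\delta L/2$. Hence $m(x)\le\e^{C\ell-cL}m(x^\sharp)$. Finally, $m(x^\sharp)\le CA$ because $B_1(x^\sharp)\subset\Omega$, and the claim follows.
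\end{proof}

\subsection{The increments of the Laplace transform}

Let $\Gamma(x):=G(x)\e^{\theta\cdot x}$. By Lemma~\ref{lem:lin} and \eqref{core},
\begin{equation}\label{mrep}
m_j\approx2\,\Gamma*(\chi_{\Omega_j}m_j)\qquad\text{and}\qquad m\le C\,\Gamma*(\chi_{\Omega_0}m)\qquad\text{in }\Omega .
\end{equation}
Since $\Gamma(x)=\int_0^\infty(4\pi r)^{-11/2}\e^{-|x-2r\theta|^2/(4r)}\,dr$, its marginals are
\begin{equation}\label{marg}
\int\Gamma\,dt=\e^{\eta s}\eta^8G_{10}(\eta(s,\xi,y)),\quad
\int\Gamma\,dt\,dy=\e^{\eta s}\eta^2G_4(\eta(s,\xi)),\quad
\int\Gamma\,ds\,dt\,dy=\frac1{4\pi|\xi|}.
\end{equation}
Set $\gamma:=c_{10}\eta^{7/2}$. By \eqref{Gasy}, uniformly for $\delta\ell\le s\le5\ell$ and $|(\xi,y)|\le10\ell^{1/4}$,
\begin{equation}\label{beam}
\int_\R\Gamma\,dt=(1+o(1))\,\gamma s^{-9/2},\qquad\int_{|t|\ge\delta L}\Gamma\,dt\le\e^{-cL}.
\end{equation}
Note that the difference of any two points of $\Omega$ satisfies $|s|\le5\ell$ and $|(\xi,y)|\le10\ell^{1/4}$.

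\begin{lemma}\label{lem:dual}
For $j=2,3$,
\[
A_j-A_1\le\frac2\delta\int_{\Omega_j\setminus\Omega_1}m_1+C\alpha^{-1/5}A .
\]
\end{lemma}

\begin{proof}
Let $\phi:=\chi_{\Omega_j}m_j-\chi_{\Omega_1}m_1\ge0$, so that $\int\phi=A_j-A_1$. By \eqref{mrep},
\[
\phi=m_j-m_1+\chi_{\Omega_j\setminus\Omega_1}m_1\le2\,\Gamma*\phi+\chi_{\Omega_j\setminus\Omega_1}m_1+C\alpha^{-1/5}m\quad\text{in }\Omega_j .
\]
Regard $h$ as a function on $\R^{11}$. By \eqref{h} and the last identity in \eqref{marg},
\[
2\int_{\Omega\setminus\Omega_0}h(x)\Gamma(x-z)\,dx\le h(z)-1\qquad\text{for all }z .
\]
Multiplying the inequality for $\phi$ by $h$ and integrating over $\Omega_j\setminus\Omega_0$, we get
\[
\int_{\Omega_j\setminus\Omega_0}h\phi\le\int_{\Omega_j}(h-1)\phi+\frac2\delta\int_{\Omega_j\setminus\Omega_1}m_1+C\alpha^{-1/5}A .
\]
Lemma~\ref{lem:same} gives $\int_{\Omega_0}h\phi\le C\alpha^{-1/5}A$. Adding these two inequalities and cancelling $\int_{\Omega_j}h\phi$ proves the claim.
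\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incr}]
The projection of $\Omega$ onto the variables $(\xi,y)$ has measure at most $C\ell^{3/2}$. So the second estimate in \eqref{mrep}, together with \eqref{beam}, gives
\begin{equation}\label{slice}
\int\chi_\Omega\, m(s,t,\xi,y)\,dt\,d\xi\,dy\le C\ell^{-3}A\qquad\text{for every }s\ge2\delta\ell .
\end{equation}
Let $E:=\Omega\cap\{\sigma<2\delta,\ \tau\ge-\delta\}$. In $E$ we have $-\delta\le\tau<\sigma<2\delta$. From \eqref{slice} and Lemmas~\ref{lem:dir} and \ref{lem:dual},
\begin{equation}\label{mass}
\int_Em=(1-o(1))A,\qquad A_1=(1-o(1))A .
\end{equation}

\underline{The upper bound.} Let $S:=\Omega_2\setminus\Omega_1$ and $F(z):=\int_S\Gamma(x-z)\,dx$. By \eqref{mrep},
\[
\int_Sm_1\le3\int_{\Omega_1}Fm .
\]
Let $z\in E$. Every $x\in S$ satisfies $s(x)-s(z)\ge\delta\ell$. If also $|t(x)-t(z)|<\delta L$, then $\tau(x)>-2\delta$, so $|y(x)|<6\delta\ell^{1/4}$ and $|\xi(x)|<r_*$. Hence \eqref{beam} gives
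\[
F(z)\le C_0\,\gamma(\delta\ell)^{-9/2}\cdot\delta\ell\cdot(\delta\ell^{1/4})^6+\e^{-cL}=\big(C_0\delta^{5/2}+o(1)\big)\gamma\ell^{-2}.
\]
For all $z\in\Omega_1$, the second identity in \eqref{marg} and \eqref{Gasy} give $F(z)\le C(1+3\delta\ell-s(z))^{-1/2}$. By Lemma~\ref{lem:dir} and \eqref{slice},
\[
\int_{\Omega_1\setminus E}Fm\le C\e^{-cL}A+C\ell^{-3}\ell^{1/2}A=o(\ell^{-2})A .
\]
Lemma~\ref{lem:dual} now yields $A_2-A_1\le(C_0\delta^{3/2}+o(1))\gamma\ell^{-2}A$.

\underline{The lower bound.} For $z\in E$, the set $\Omega\setminus\Omega_2$ contains
\[
\big\{\tfrac12<\sigma<\tfrac34,\ \ |t-t(z)|<\delta L,\ \ |\xi|<\tfrac13,\ \ |y|<\tfrac14\ell^{1/4}\big\},
\]
and there $\delta\ell\le s-s(z)\le\ell$. By \eqref{beam},
\[
\int_{\Omega\setminus\Omega_2}\Gamma(x-z)\,dx\ge c_0\,\gamma\ell^{-9/2}\cdot\ell\cdot\ell^{3/2}=c_0\gamma\ell^{-2}.
\]
Using $m_2\le m$, \eqref{mrep} and \eqref{mass}, we obtain
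\[
A_3-A_2\ge\int_{\Omega\setminus\Omega_2}m\ge c_0\gamma\ell^{-2}\int_Em=(c_0-o(1))\gamma\ell^{-2}A .
\]

Finally, $\ln(A_2/A_1)\le(A_2-A_1)/A_1$ and $\ln(A_3/A_2)\ge(A_3-A_2)/A$. Since $\alpha^{-1/8}=o(\ell^{-2})$, both claims follow from \eqref{mass} and Proposition~\ref{prop:H}.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

Smooth uniformly convex sets are dense among bounded convex sets. By Lemma~\ref{lem:cont}, it therefore suffices to prove Theorems~\ref{thm:main} and \ref{thm:levels} with a bounded convex open set, and Proposition~\ref{prop:p1} for a smooth uniformly convex one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta\in(0,\frac1{20})$ so small that the constants of Theorem~\ref{thm:incr} satisfy $C_0\delta^{1/2}<c_0/2$. As $r_*<2$, there is $p_*<2$ such that
\begin{equation}\label{viol}
\frac{H_2-H_1}{4\delta-3\delta}<\frac{H_3-H_2}{r_*-4\delta}\qquad\text{for all }p\in(p_*,2).
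\end{equation}
Fix such a $p$ and $N\ge12$. With $\Omega\subset\R^{11}$ as in Section~\ref{sec:body}, consider the convex set
\[
\Sigma:=\{(x,\zeta)\in\Omega\times(0,2)^{N-11}:\sigma(x)<\zeta_1\}.
\]
Its sections at $\zeta_1=3\delta$, $4\delta$ and $r_*$ are $\Omega_1$, $\Omega_2$ and $\Omega_3$. If $K(\Sigma^\eps)$ were convex for all $\eps>0$, then $\zeta\mapsto H_{\Sigma_\zeta}(\theta)$ would be concave by Proposition~\ref{prop:long}$(ii)$. This contradicts \eqref{viol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Let $n:=N-1\ge2$ and $\Sigma:=\{(x,\zeta)\in\R^n\times\R:|x|<\zeta<1\}$. By uniqueness, the ground state of the unit ball of $\R^n$ is a radial function $U$. Suppose that $w_{\Sigma^\eps}$ is quasiconcave for all $\eps>0$. By Proposition~\ref{prop:long}$(i)$, so is $\zeta^\alpha U(x/\zeta)$ for $0<\zeta<1$.

Set $W:=U^{1/\alpha}$. The function $\zeta W(x/\zeta)$ is quasiconcave and homogeneous of degree one, so it is concave where it is positive. Hence $\{U>0\}$ is a ball $B_R$ and $W$ is concave in it. As $U'(1)<0$ and $U\ge0$, we have $R>1$.

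In $(1,R)$ we have $U''+\frac{n-1}{r}U'=U^q$, with $U(R)=U'(R)=0$. It follows that $U'<0<U''$ there, and that
\[
0<\frac12U'(r)^2-\frac1pU(r)^p=\int_r^R\frac{n-1}{\rho}U'(\rho)^2\,d\rho\le(n-1)(R-r)U'(r)^2 .
\]
Thus $\alpha^2(W')^2=(U')^2/U^p$ is larger than $2/p$ in $(1,R)$ and tends to $2/p$ as $r\to R$. This is impossible, because $|W'|$ is nondecreasing when $W$ is concave and decreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:p1}]
We use two results on the equation $\rho_t=\Delta\rho^m$, $m>1$, whose flow is a contraction in $L^1(\R^N)$.
\begin{itemize}
\item[(a)] Suppose that $P:=\rho(0)^{m-1}$ is smooth up to the boundary of its compact convex support, and that $\sqrt P$ is concave and $P+|\nabla P|^2\ge c>0$ there. Then $\rho(t)^{(m-1)/2}$ is concave on its convex support for all $t>0$ \cite{DHL}.
\item[(b)] For fixed data $0\le f\in L^1$, one has $\rho(1)\to f+\Delta v$ in $L^1$ as $m\to\infty$. Here $v\ge0$ is the unique function with $v,\Delta v\in L^1$, $0\le f+\Delta v\le1$ and $v(f+\Delta v-1)=0$ \cite{BBH}.
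\end{itemize}
Let $\varphi$ be smooth and concave on $\overline\Omega$, positive in $\Omega$, with $\varphi=0$ and $\nabla\varphi\ne0$ on $\partial\Omega$. The data $2(1-\e^{-j\varphi})^{1/(m-1)}\chi_\Omega$ satisfy (a) and converge to $f:=2\chi_\Omega$ in $L^1$ as $j\to\infty$. Since $f+\Delta w_\Omega=\chi_{\{w_\Omega>0\}}$, the function $v$ in (b) is $w_\Omega$.

Hence $\chi_{\{w_\Omega>0\}}$ is an a.e. limit of quasiconcave functions. So, for almost every pair of points of the open set $\{w_\Omega>0\}$, the midpoint belongs to this set. Its closure $K(\Omega)$ is therefore convex.
\end{proof}

\section{Overdetermined problems}\label{sec:over}

By a solution of \eqref{odp} we mean a function $v\in C^1(\R^N)$, positive in $U$ and zero elsewhere, with $\Delta v=\chi_U-2\chi_D$ in the sense of distributions.

Let $\mathcal N\nu$ denote the Newtonian potential of a compactly supported positive measure $\nu$, so that $-\Delta\mathcal N\nu=\nu$. We use partial balayage \cite{GS,GaS} in the following form. Among the functions $\Phi\le\mathcal N\nu$ with $-\Delta\Phi\le2$ there is a largest one. It is of class $C^1$, the set $D:=\{\Phi<\mathcal N\nu\}$ is open, and $-\Delta\Phi=2\chi_D+\nu|_{\R^N\setminus D}$. If $\nu$ is purely atomic, the bound $-\Delta\Phi\le2$ forces the last term to vanish.

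The use of the Cauchy--Kovalevskaya theorem below is classical in the theory of quadrature domains; see \cite{Gus}. The additional task is to obtain a source that takes only the values $\pm1$ while keeping the solution positive.

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Suppose that a solution exists. Near $\partial U$ it solves the obstacle problem $\Delta v=\chi_{\{v>0\}}$, $v\ge0$. As $U$ is Lipschitz, $\{v=0\}$ has positive density at each point of $\partial U$. Near such points the free boundary is $C^1$ and $v$ is $C^2$ up to it \cite{Caf}, and so the free boundary is analytic \cite{KN}.

Conversely, let $\partial U$ be analytic and set $d:=\operatorname{dist}(\cdot,\partial U)$. By the Cauchy--Kovalevskaya theorem there is a function $\psi$, defined near $\partial U$, with $\Delta\psi=1$ and $\psi=|\nabla\psi|=0$ on $\partial U$. Since $\psi=d^2/2+O(d^3)$ and $|\nabla\psi|=d+O(d^2)$, there is $d_0>0$ such that
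\[
\psi\ge d^2/3\qquad\text{and}\qquad|\nabla\psi|^2\le3\psi\qquad\text{where }d<d_0 .
\]
As $\int_0dr/r$ diverges, there is a smooth, concave, nondecreasing function $F$ with $F(r)=r$ near $0$, $F$ constant for $r\ge d_0^2/4$, and $|rF''(r)|\le1/3$. Let $v_0:=F(\psi)$ in $U\cap\{d<d_0\}$. Extend it by that constant to the rest of $U$, and by zero outside $U$. Then $v_0>0$ in $U$, and $\Delta v_0=F'(\psi)+F''(\psi)|\nabla\psi|^2\in[-1,1]$ in $U\cap\{d<d_0\}$. Thus
\[
\Delta v_0=\chi_U-f\quad\text{in }\R^N,\qquad\text{with }f\in C_c^\infty(U),\quad 0\le f\le2 .
\]

A nonnegative continuous function is a countable sum of positive multiples of characteristic functions of open sets. Each open set is, up to a null set, a disjoint union of balls. Hence $f=\sum_ic_i\chi_{B_i}$ a.e., with $c_i>0$ and balls $B_i\subset\supp f$ centered at points $x_i$. Let $\nu:=\sum_ic_i|B_i|\delta_{x_i}$. By the mean value property, $\mathcal Nf\le\mathcal N\nu$, with equality outside $\supp f$.

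Let $\Phi$ and $D$ be given by the partial balayage of $\nu$. Since $f\le2$, the maximality of $\Phi$ gives $\mathcal Nf\le\Phi\le\mathcal N\nu$. Therefore $D\subset\supp f\subset\subset U$. The function
\[
v:=v_0+\Phi-\mathcal Nf
\]
satisfies $v\ge v_0$, coincides with $v_0$ outside $\supp f$, and solves $\Delta v=\chi_U-2\chi_D$. So it is a solution of \eqref{odp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPT} C. Bandle, M. A. Pozio and A. Tesei, The asymptotic behavior of the solutions of degenerate parabolic equations, \emph{Trans. Amer. Math. Soc.} 303 (1987), 487--501.

\bibitem{BBH} Ph. B\'enilan, L. Boccardo and M. A. Herrero, On the limit of solutions of $u_t=\Delta u^m$ as $m\to\infty$, \emph{Rend. Sem. Mat. Univ. Politec. Torino}, Fascicolo Speciale (1989), 1--13.

\bibitem{Caf} L. A. Caffarelli, The regularity of free boundaries in higher dimensions, \emph{Acta Math.} 139 (1977), 155--184.

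\bibitem{CS} L. A. Caffarelli and J. Spruck, Convexity properties of solutions to some classical variational problems, \emph{Comm. Partial Differential Equations} 7 (1982), 1337--1379.

\bibitem{CSS} M. Clapp, A. Salda\~na and D. Schiera, Sublinear elliptic equations with a sharp change of sign in the nonlinearity, arXiv:2603.11766 (2026).

\bibitem{DHL} P. Daskalopoulos, R. Hamilton and K. Lee, All time $C^\infty$-regularity of the interface in degenerate diffusion: a geometric approach, \emph{Duke Math. J.} 108 (2001), 295--327.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{ES} L. El Hajj and H. Shahgholian, Remarks on the convexity of free boundaries (scalar and system cases), \emph{Algebra i Analiz} 32 (2020), no. 4, 146--165.

\bibitem{GaS} S. J. Gardiner and T. Sj\"odin, Partial balayage and the exterior inverse problem of potential theory, in \emph{Potential Theory and Stochastics in Albac}, Theta, Bucharest, 2009, 111--123.

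\bibitem{GK} A. Greco and B. Kawohl, On the convexity of some free boundaries, \emph{Interfaces Free Bound.} 11 (2009), 503--514.

\bibitem{Gus} B. Gustafsson, On quadrature domains and an inverse problem in potential theory, \emph{J. Analyse Math.} 55 (1990), 172--216.

\bibitem{GS} B. Gustafsson and M. Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems, \emph{Nonlinear Anal.} 22 (1994), 1221--1245.

\bibitem{HNS} F. Hamel, N. Nadirashvili and Y. Sire, Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples, \emph{Amer. J. Math.} 138 (2016), 499--527.

\bibitem{He} Q. He, Sharp power concavity of two relevant free boundary problems of reaction-diffusion type, arXiv:2509.08768 (2025).

\bibitem{Kaw} B. Kawohl, \emph{Rearrangements and Convexity of Level Sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.

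\bibitem{Ken} A. U. Kennington, Power concavity and boundary value problems, \emph{Indiana Univ. Math. J.} 34 (1985), 687--704.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 4 (1977), 373--391.

\bibitem{Sch} M. Schatzman, Stationary solutions and asymptotic behavior of a quasilinear degenerate parabolic equation, \emph{Indiana Univ. Math. J.} 33 (1984), 1--29.

\bibitem{Sp} J. Spruck, Uniqueness in a diffusion model of population biology, \emph{Comm. Partial Differential Equations} 8 (1983), 1605--1620.

\end{thebibliography}

\end{document}
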